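\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\twomat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}

\begin{document}
\title[Symplectic quotients of the modular group]{Symplectic quotients of the modular group by elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

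\begin{abstract}
We give a short proof of the theorem of Babei, Fiori and Franc that certain representations of rank four map the profinite completion of the modular group onto $\Sp_4(\ZZ_p)$. In place of the classification of the maximal subgroups of $\Sp_4(\FF_p)$, we use a few calculations with $2\times 2$ matrices to find the unipotent radical of a Siegel parabolic inside the image mod $p$. The argument also weakens the hypothesis that the parameter be a primitive root mod $p$ to a condition that is necessary and sufficient.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Linear representations of the modular group $\Gamma=\SL_2(\ZZ)$ are a convenient source of subgroups of finite index. If $\phi$ is a representation over $\QQ$ and $N$ is coprime to its denominators, then one can form the kernel $\Gamma(\phi,N)$ of the reduction of $\phi$ mod $N$. Babei, Fiori and Franc \cite{BFF} call these kernels \emph{principal $\phi$-congruence subgroups}, and use them to construct explicit families of noncongruence subgroups. To compute the index of such a group, or the genus of its modular curve, one first needs to know the quotient $\Gamma/\Gamma(\phi,N)$.

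The main theorem of \cite{BFF} determines these quotients, at suitable prime power levels, for a family of representations taken from the work of Tuba and Wenzl \cite{TW}. The family has a parameter $x\in\QQ^\times$ and is given on the usual generators of $\Gamma$ by
\begin{equation}\label{eq:phi}
\phi(T)=\begin{pmatrix}
x&3x^{-1}&3x&x^{-1}\\
0&x^{-1}&2x&x^{-1}\\
0&0&x&x^{-1}\\
0&0&0&x^{-1}
\end{pmatrix},\qquad
\phi(S)=\begin{pmatrix}
0&0&0&-x^{-1}\\
0&0&x&0\\
0&-x^{-1}&0&0\\
x&0&0&0
\end{pmatrix}.
\end{equation}
It takes values in the symplectic group of the form
\[
J=\begin{pmatrix}0&0&0&1\\0&0&-3&0\\0&3&0&0\\-1&0&0&0\end{pmatrix}.
\]

In Section \ref{s:subgroups} we prove three short lemmas on subgroups of symplectic groups. In Section \ref{s:family} we apply them to $\phi$ and obtain the following:

\begin{thm}\label{t:main}
Let $p>7$ be a prime, and let $x\in\QQ^\times$ be a $p$-adic unit such that
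\begin{equation}\label{eq:hyp}
x^4\not\equiv 1\pmod p\qquad\text{and}\qquad x^6\not\equiv 1\pmod p.
\end{equation}
Then $\phi$ induces an isomorphism $\Gamma/\Gamma(\phi,p^n)\cong\Sp_4(\ZZ/p^n\ZZ)$ for every $n\geq 0$, and it extends to a continuous surjection
\[
\widehat\phi\colon\widehat\Gamma\to\Sp_4(\ZZ_p).
\]
\end{thm}

A primitive root modulo a prime $p>7$ has order at least $10$, so it satisfies \eqref{eq:hyp}. That case of Theorem \ref{t:main} is \cite[Theorem 1.1]{BFF}. Condition \eqref{eq:hyp} is also necessary, as we check in Proposition \ref{p:sharp}.

The only earlier proof that we know of is the one in \cite{BFF}, and most of its work is done mod $p$. It goes through Mitchell's list of the maximal subgroups of $\PSp_4(\FF_p)$ (see \cite{King}) and excludes them in turn, by means of Sylow counts, a study of fixed points on the Lagrangian Grassmannian and, in one case, a computer calculation. Pellegrini, Tamburini Bellani and Vsemirnov \cite{PTV} likewise use maximal subgroups to treat a different family of generators of $\Sp_4(\FF_q)$.

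We instead construct generators of $\Sp_4(\FF_p)$ inside the image. The unipotent radical of a Siegel parabolic is a vector space of dimension three, and we find a basis for it one vector at a time. The first vector is $\phi(T)^{p-1}$. This element and $\phi(S)$ lie in a copy of $\SL_2$ over a commutative ring of order $p^2$, where an explicit conjugation produces the second vector. Conjugation by $\phi(T)$ produces the third. Beyond linear algebra, the only fact that we quote is that symplectic groups over fields are generated by transvections.

Several of the ideas have precedents. Lemma \ref{l:dickson} is a variant of Dickson's theorem on the group generated by two opposite transvections in $\SL_2(\FF_q)$, cf.\ \cite[Theorem 2.8.4]{Gorenstein}; our ring need not be a field, and we prove what we need directly. Filling out a unipotent radical is a familiar way to show that a monodromy group is large, as in \cite{SV}, and a basis like that of Subsection \ref{ss:block} is used in \cite{PTV}. The passage from $p$ to $p^n$ is Serre's argument for $\SL_2$ \cite[IV.3.4, Lemma 3]{Serre}. Its extension to symplectic groups is well known \cite{LSTX}, and we include it to keep the paper self-contained.

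\subsection{Notation}
\begin{itemize}
\item[---] $\Gamma=\SL_2(\ZZ)$, and $\widehat\Gamma$ is its profinite completion;
\item[---] $S=(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix})$ and $T=(\begin{smallmatrix}1&1\\0&1\end{smallmatrix})$;
\item[---] $p$ always denotes a prime greater than $7$;
\item[---] $I$ is the $2\times 2$ identity matrix, and $M^\top$ is the transpose of $M$.
\end{itemize}

\section{Subgroups of symplectic groups}\label{s:subgroups}
\subsection{Definitions}
We write $4\times 4$ matrices in $2\times 2$ blocks. Put $Q=(\begin{smallmatrix}1&0\\0&3\end{smallmatrix})$ and
\[
\Omega=\twomat{0}{Q}{-Q}{0},\qquad s=\twomat{0}{-I}{I}{0},\qquad u(X)=\twomat{I}{X}{0}{I}.
\]
In this section $\Sp_4$ denotes the group of matrices $g$ with $g^\top\Omega g=\Omega$. It contains $s$, and it contains $u(X)$ exactly when $QX$ is symmetric. Over $\FF_p$ this means that $X$ lies in the three-dimensional space
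\[
\cS=\left\{\twomat{a}{3b}{b}{c}\;\middle|\; a,b,c\in\FF_p\right\}.
\]
Since $u(X)u(Y)=u(X+Y)$, the matrices $X$ for which $u(X)$ lies in a given subgroup of $\Sp_4(\FF_p)$ form an $\FF_p$-subspace of $\cS$.

For a column vector $v\in\FF_p^4$ put $N_v=vv^\top\Omega$. Then $N_v^2=0$, and $gN_vg^{-1}=N_{gv}$ for all $g\in\Sp_4(\FF_p)$. The matrices $1+\lambda N_v$ with $\lambda\in\FF_p$ are the \emph{symplectic transvections}, and they generate $\Sp_4(\FF_p)$ \cite[Theorem 3.25]{Artin}.

\subsection{Generation mod primes}
We begin with a standard fact.

\begin{lem}\label{l:generate}
The group $\Sp_4(\FF_p)$ is generated by $s$ and the matrices $u(X)$ with $X\in\cS$.
\end{lem}
\begin{proof}
Let $H$ be the group that they generate. We show that $H$ contains every transvection $1+\lambda N_v$. Write $v=(v_1,v_2)$ with $v_i\in\FF_p^2$. If $v_2=0$, then $1+\lambda N_v=u(\lambda v_1v_1^\top Q)\in H$. If $v_2=(m,n)^\top\neq 0$, then $Xv_2=(am+3bn,\,bm+cn)^\top$ takes every value in $\FF_p^2$ as $X$ runs over $\cS$. Choose $X$ with $Xv_2=-v_1$. Then $su(X)v=(-v_2,0)$, so conjugation by $su(X)\in H$ reduces us to the first case.
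\end{proof}

The next lemma is the key step.

\begin{lem}\label{l:dickson}
Let $K\in\cS$ be invertible, and suppose that $K^2$ is not scalar. Then the group $H=\langle s,u(K)\rangle$ contains $u(I)$.
\end{lem}
\begin{proof}
By the Cayley--Hamilton theorem, the plane $\cR=\FF_pI+\FF_pK$ is a commutative ring that contains the inverse of each of its invertible matrices. We regard $H$ as a subgroup of $\SL_2(\cR)$. Since $K^2$ is not scalar, $K$ and $K^{-1}$ form a basis of $\cR$. Thus any $Z\in\cR\setminus\FF_pK$ can be written as $Z=aK+bK^{-1}$ with $b\neq0$, and $H$ contains
\[
g_Z=u(aK)\cdot s\,u(-b^{-1}K)\,s^{-1}
=\twomat{I}{aK}{0}{I}\twomat{I}{0}{b^{-1}K}{I}
=\twomat{b^{-1}KZ}{aK}{b^{-1}K}{I}.
\]

There are $p+1>6$ lines through the origin in $\cR$. The determinant is a nonzero quadratic form on $\cR$, so it vanishes on at most two of them. The trace is a nonzero linear form, so it vanishes on one. Choose $Z\in\cR$ outside these lines and outside the lines spanned by $I$, $K$ and $K^{-1}$. Then $Z$ is invertible, $Z^2=\tr(Z)Z-\det(Z)I$ is not scalar, and neither $Z$ nor $Z'=-Z^{-1}$ lies in $\FF_pK$.

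Now
\[
s\col{KZ}{K}=\col{-K}{KZ}=Z\col{KZ'}{K},
\]
so the first column of $sg_Z$ is $\lambda Z$ times the first column of $g_{Z'}$, for some $\lambda\in\FF_p^\times$. Therefore the element $h=g_{Z'}^{-1}sg_Z$ of $H\subseteq\SL_2(\cR)$ satisfies
\[
h=\twomat{\lambda Z}{*}{0}{(\lambda Z)^{-1}},\qquad h\,u(K)\,h^{-1}=u(\lambda^2Z^2K).
\]
As $Z^2$ is not scalar, $K$ and $\lambda^2Z^2K$ span $\cR$. Hence $u(X)\in H$ for all $X\in\cR$, and in particular for $X=I$.
\end{proof}

\subsection{Passing to prime powers}
\begin{lem}\label{l:lift}
If a subgroup $H\subseteq\Sp_4(\ZZ_p)$ maps onto $\Sp_4(\FF_p)$, then it maps onto $\Sp_4(\ZZ/p^n\ZZ)$ for all $n\geq1$.
\end{lem}
\begin{proof}
By induction it is enough to show, for each $n\geq 1$, that the image of $H$ mod $p^{n+1}$ contains the kernel of $\Sp_4(\ZZ/p^{n+1}\ZZ)\to\Sp_4(\ZZ/p^n\ZZ)$. This kernel consists of the elements $1+p^nY$, where $Y$ is a matrix over $\FF_p$ with $Y^\top\Omega+\Omega Y=0$, that is, with $Y\Omega^{-1}$ symmetric. Multiplying such elements amounts to adding the matrices $Y$. Since the matrices $vv^\top$ span the symmetric matrices, the kernel is generated by the elements $1+p^nN_v$.

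Given $v$, choose $g=1+M\in H$ with $M\equiv N_v\pmod p$. Then $p$ divides $M^2$, so $p^2$ divides $M^p$, and the binomial theorem gives $g^p\equiv1+pN_v\pmod{p^2}$. Taking further $p$th powers yields $g^{p^n}\equiv1+p^nN_v\pmod{p^{n+1}}$, as required.
\end{proof}

\section{A symplectic family}\label{s:family}
\subsection{The representation in block form}\label{ss:block}
Let $x\in\QQ^\times$ be a $p$-adic unit, and let $\phi$ be as in \eqref{eq:phi}. We replace the standard basis $e_1,e_2,e_3,e_4$ of $\ZZ_p^4$ by the basis
\[
e_1,\quad xe_2,\quad xe_4,\quad -e_3,
\]
in which the last two vectors are the images of the first two under $\phi(S)$. The form $J$ then has matrix $x\Omega$, so its symplectic group becomes the group $\Sp_4$ of Section \ref{s:subgroups}. The matrix $\phi(S)$ becomes $s$, and $\phi(T)$ becomes
\[
t=\twomat{A}{B}{0}{D}=\left(\begin{array}{cc|cc}
x&3&1&-3x\\
0&x^{-1}&x^{-1}&-2\\ \hline
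0&0&x^{-1}&0\\
0&0&-1&x
\end{array}\right).
\]
From now on we read $x$, $s$ and $t$ modulo $p$, and we let $G=\langle s,t\rangle\subseteq\Sp_4(\FF_p)$ be the image of $\Gamma$.

\subsection{Surjectivity}
\begin{prop}\label{p:modp}
If $x$ satisfies \eqref{eq:hyp}, then $G=\Sp_4(\FF_p)$.
\end{prop}
\begin{proof}
The hypothesis says that $x^2-1$, $x^2+1$ and $x^4+x^2+1$ are nonzero in $\FF_p$. By Lemma \ref{l:generate}, it suffices to find three linearly independent elements of the subspace
\[
W=\{X\in\cS\mid u(X)\in G\}.
\]

The blocks $A$ and $D$ each have the distinct eigenvalues $x,x^{-1}\in\FF_p^\times$, so $A^{p-1}=D^{p-1}=I$. Hence $t^{p-1}=u(X)$ for some $X=(\begin{smallmatrix}a&3b\\b&c\end{smallmatrix})\in W$. If $X$ were zero, then $t$ would be diagonalizable, and $(t-x)(t-x^{-1})$ would vanish. But the $(2,3)$-entry of this product is $1+x^{-2}\neq0$, so $X\neq 0$. Since $u(X)$ commutes with $t$, we have
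\[
0=AX-XD=\twomat{(x-x^{-1})a+6b}{3c}{c}{(x^{-1}-x)c}.
\]
Thus $X$ is a nonzero multiple of
\[
K=\twomat{\kappa}{3}{1}{0},\qquad\text{where }\kappa=-\frac{6x}{x^2-1},
\]
and so $K\in W$.

Next, $\det K=-3\neq0$, and the lower left entry of $K^2$ is $\kappa\neq0$. Lemma \ref{l:dickson} therefore gives $I\in W$.

Finally, $t\,u(I)\,t^{-1}=u(AD^{-1})$, so $W$ contains
\[
AD^{-1}=\twomat{x^2+3}{3x^{-1}}{x^{-1}}{x^{-2}}=x^{-1}K+x^{-2}I+\twomat{\mu}{0}{0}{0},
\]
where
\[
\mu=x^2+3+\frac{6}{x^2-1}-\frac1{x^2}=\frac{(x^2+1)(x^4+x^2+1)}{x^2(x^2-1)}\neq0.
\]
The elements $K$, $I$ and $(\begin{smallmatrix}\mu&0\\0&0\end{smallmatrix})$ of $W$ are linearly independent, so $W=\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:modp} and Lemma \ref{l:lift}, the reduction $\Gamma\to\Sp_4(\ZZ/p^n\ZZ)$ of $\phi$ is surjective for every $n$, the case $n=0$ being trivial. Its kernel is $\Gamma(\phi,p^n)$ by definition. These compatible maps to finite groups define a continuous homomorphism $\widehat\phi\colon\widehat\Gamma\to\Sp_4(\ZZ_p)$. Its image is compact and dense, so it is all of $\Sp_4(\ZZ_p)$.
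\end{proof}

\begin{rmk}
For a fixed rational number $x\neq0,\pm1$, Theorem \ref{t:main} applies to all but finitely many primes. For example, if $x=2$ then $x^4-1=15$ and $x^6-1=63$, so it applies to every $p>7$. In particular, Artin's primitive root conjecture, which is invoked in \cite[Section 4.2]{BFF} to obtain surjectivity at infinitely many primes, is not needed for that purpose.
\end{rmk}

\subsection{The excluded parameters}
We end by showing that the hypothesis on $x$ cannot be weakened. This is not used in the proof of Theorem \ref{t:main}.

\begin{prop}\label{p:sharp}
If $x$ does not satisfy \eqref{eq:hyp}, then $G\neq\Sp_4(\FF_p)$.
\end{prop}
\begin{proof}
If $x=1$, then the matrices \eqref{eq:phi} describe the symmetric cube of the standard representation, in the basis $\xi^3,3\xi^2\eta,3\xi\eta^2,\eta^3$ formed from the standard basis $\xi,\eta$ of $\FF_p^2$. So $G$ is a quotient of $\SL_2(\FF_p)$, which is smaller than $\Sp_4(\FF_p)$. Taking $x=-1$ negates both matrices in \eqref{eq:phi}, and this gives the same group because $\phi(S)^2=-1$.

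If $x^2=-1$, then $A^2=D^2=-I$ and $AB+BD=0$. Hence $t^2=s^2=(st)^3=-1$, and $G/\{\pm1\}$ has order at most $6$.

If $x^4+x^2+1=0$, then $w=(3,\,x^{-1}-x)^\top$ satisfies $Aw=Dw=x^{-1}w$ and $Bw=x^2w$. So $G$ preserves the plane spanned by $(w,0)$ and $(0,w)$, whereas $\Sp_4(\FF_p)$ is transitive on nonzero vectors.
\end{proof}

\end{document}
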